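\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the correspondence between totally umbilic null
hypersurfaces and twisted decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guti\'errez and Olea which relates
the totally umbilic null hypersurfaces of a generalized Robertson-Walker
space to the local twisted decompositions of its fibre. Both implications and
both explicit formulas are obtained from an algebraic identity between the
metric of the fibre and the degenerate metric of the hypersurface. The same
argument works in standard static spaces.
\end{abstract}

\textbf{Keywords:} totally umbilic null hypersurface, generalized
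Robertson-Walker space, twisted product, standard static space.

\section{Introduction}

Null hypersurfaces, such as nullcones and black hole horizons, inherit a
degenerate metric from the ambient spacetime. Although this prevents the use
of orthogonal projections, it has a useful consequence: the null second
fundamental form is determined by the induced metric, being essentially its
derivative along the null generators, \cite{DugBej96,GouJar06}. In
particular, a null hypersurface is totally umbilic exactly when the flow along
its generators is conformal. This is the familiar meaning of the absence of
shear, \cite{RobTra83}, and explicit conformal factors between cross sections
can be found, for example, in \cite{Gom25}.

In a generalized Robertson-Walker space $I\times_{f}F$, Guti\'errez and Olea
proved that totally umbilic null hypersurfaces correspond to local
decompositions of $F$ as a twisted product with one dimensional base,
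\cite[Theorem 4.2]{GutOle15}. Their proof, the only one we know of, takes
place in the fibre. The hypersurface is written as the graph of a solution of
an eikonal equation, its null second fundamental form is expressed through the
Hessian of this solution, and the decomposition is derived from the covariant
derivative of the normalized gradient. Navarro, Palmas and Solis also study
null hypersurfaces of these spaces as graphs, \cite{NavPalSol16}. The other
closely related result is \cite[Theorem 5.3]{GutOle16}, by which the auxiliary
Riemannian metric that a closed rigging induces on a totally umbilic null
hypersurface is locally a twisted product. See \cite{AtiGutHou18} for its
application to Robertson-Walker spaces.

In this paper we prove the whole correspondence, Theorem \ref{main}, working
on the hypersurface instead of the fibre. The starting point is Equation
(\ref{key}), which recovers the metric of $F$ from the degenerate metric and
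the conformal time. With it, the theorem reduces to the classical description
of the null second fundamental form recalled above, which we prove in Lemma
\ref{variation}. We need no eikonal equation, no Hessian, no formula for the
connection of a warped or twisted product and no decomposition theorem. Apart
from the basic properties of the Levi-Civita connection, the only tools are
the inverse function theorem and the local flow of a vector field.

Section \ref{prelim} fixes the notation and Section \ref{umbilic} contains the
proof. Finally, in Section \ref{static}, we obtain in the same way the static
version of the theorem.

\section{Preliminaries}\label{prelim}

All objects are smooth. Let $(M,g)$ be a Lorentzian manifold of dimension
$n\geq3$, with Levi-Civita connection $\nabla$ and a timelike vector field
$\zeta$. We write $g_{L}$ for the tensor induced by $g$ on a hypersurface $L$,
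and $L$ is null if $g_{L}$ is degenerate at every point. In this case $g_{L}$
is positive semidefinite, so $\zeta$ is transverse to $L$, and the kernel of
$g_{L}$ is a null line. Since a null vector is never orthogonal to a timelike
one, this line is spanned by a unique $\xi\in\mathfrak{X}(L)$ with
$g(\zeta,\xi)=1$.

On the screen distribution $\mathcal{S}=TL\cap\zeta^{\perp}$, the null second
fundamental form is
\[
B(X,Y)=-g(\nabla_{X}\xi,Y)=g(\xi,\nabla_{X}Y).
\]
It is symmetric, because $[X,Y]$ is tangent to $L$ and hence orthogonal to
$\xi$. Its trace $H$ is the null mean curvature. The hypersurface is totally
umbilic if $B=\rho g$ on $\mathcal{S}$ for some function $\rho$, and then
$H=(n-2)\rho$.

A twisted product with one dimensional base is a Riemannian manifold
$(J\times S,ds^{2}+\mu^{2}g_{S})$, where $J$ is an open interval, $(S,g_{S})$
is Riemannian and $\mu\in C^{\infty}(J\times S)$ is positive.

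Given an open interval $I$, a positive function $f\in C^{\infty}(I)$ and a
Riemannian manifold $(F,g_{F})$, the generalized Robertson-Walker (GRW) space
$I\times_{f}F$ is $I\times F$ with the metric $g=-dt^{2}+f(t)^{2}g_{F}$. Here
we take $\zeta=f\partial_{t}$, as in \cite{GutOle15}, so that
\begin{equation}
dt(\xi)=-\frac{1}{f},\qquad\mathcal{S}=TL\cap\ker dt. \label{normal}
\end{equation}
For a fixed $t_{0}\in I$, the conformal time
\[
c(t)=\int_{t_{0}}^{t}\frac{1}{f(r)}dr
\]
is a diffeomorphism from $I$ onto an open interval containing $0$. We call $h$
its inverse, which satisfies $h^{\prime}=f\circ h$.

Take any hypersurface $L$, let $\pi:L\rightarrow F$ be the projection and
consider the function $s=c(t)$ on $L$. Since $dt=f\,ds$ on $L$, the definition
of $g$ gives $g_{L}=f^{2}(-ds^{2}+\pi^{\ast}g_{F})$, that is,
\begin{equation}
\pi^{\ast}g_{F}=ds^{2}+\frac{1}{f^{2}}\,g_{L}. \label{key}
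\end{equation}
If $L$ is null, then $\partial_{t}$ is transverse to it and $\pi$ is a local
diffeomorphism.

\section{Umbilic null hypersurfaces}\label{umbilic}

We begin with the classical formula for the variation of the degenerate
metric, which holds in any Lorentzian manifold. On a hypersurface identified
with a product $J\times S$, the symbol $\partial_{s}$ denotes the coordinate
field of the first factor, so it is tangent to the hypersurface.

\begin{lemma}\label{variation}
Suppose that a null hypersurface is identified with $J\times S$ in such a way
that the slices $\{s\}\times S$ are tangent to $\mathcal{S}$ and
$\partial_{s}=-\lambda\xi$ for some function $\lambda$. If $X,Y$ are lifts of
vector fields on $S$, then
\[
\partial_{s}\big(g(X,Y)\big)=2\lambda B(X,Y).
\]
\end{lemma}

\begin{proof}
Since $X$ and $Y$ commute with $\partial_{s}$ and are orthogonal to $\xi$,
\[
\partial_{s}\big(g(X,Y)\big)
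=g(\nabla_{X}\partial_{s},Y)+g(X,\nabla_{Y}\partial_{s})
=\lambda B(X,Y)+\lambda B(Y,X).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{GutOle15}}]\label{main}
Let $I\times_{f}F$ be a GRW space of dimension $n\geq3$ and let $L$ be a
totally umbilic null hypersurface with null mean curvature $H$. Given
$(t_{0},x_{0})\in L$, some neighborhood of $x_{0}$ in $F$ is a twisted product
\begin{equation}
\big(J\times S,\ ds^{2}+\mu(s,z)^{2}g_{S}\big),\qquad x_{0}=(0,z_{0}),
\label{twisted}
\end{equation}
such that the set
\begin{equation}
L_{0}=\Big\{(t,s,z)\in I\times J\times S:\ s=\int_{t_{0}}^{t}\frac{1}{f(r)}dr\Big\}
\label{graph}
\end{equation}
is an open neighborhood of $(t_{0},x_{0})$ in $L$ and
\begin{equation}
\mu(s,z)=\frac{f(t_{0})}{f(h(s))}
\exp\left(\int_{0}^{s}\frac{H(h(r),r,z)\,f(h(r))^{2}}{n-2}\,dr\right).
\label{mu}
\end{equation}

Conversely, if a neighborhood of $x_{0}\in F$ is a twisted product
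(\ref{twisted}) and $t_{0}\in I$, then (\ref{graph}) is a totally umbilic null
hypersurface, and its null mean curvature is
\begin{equation}
H=\frac{n-2}{f(t)^{2}}\left(f^{\prime}(t)+\frac{\mu_{s}(s,z)}{\mu(s,z)}\right).
\label{H}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{normal}), the vector field $K=-f^{2}\xi$ and the function $s=c(t)$ on
$L$ satisfy $K(s)=1$. Hence $\{s=0\}$ is a hypersurface of $L$ transverse to
$K$. If $S$ is a small neighborhood of $(t_{0},x_{0})$ in it and $J$ is a
small interval around $0$, the flow of $K$ identifies $J\times S$ with an open
set $U\subset L$, on which $s$ is the first coordinate and $K=\partial_{s}$.
The slices are level sets of $t$, so they are tangent to $\mathcal{S}$. We
take $U$ so small that $\pi$ maps it diffeomorphically onto a neighborhood of
$x_{0}$, and we use $\pi$ to identify this neighborhood with $J\times S$ too.
The point of $U$ over $(s,z)$ has $t=h(s)$, so $U=L_{0}$.

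Let $g_{S}$ be the metric induced by $g_{F}$ on $\{0\}\times S$, where
therefore $g(X,Y)=f(t_{0})^{2}g_{S}(X,Y)$. Since $B=\rho g$, Lemma
\ref{variation} gives $\partial_{s}\big(g(X,Y)\big)=2f^{2}\rho\,g(X,Y)$.
Integrating this linear equation and using that $\partial_{s}$ is in the
kernel of $g_{L}$, we get
\[
g_{L}=f(t_{0})^{2}\exp\left(2\int_{0}^{s}f(h(r))^{2}\rho(h(r),r,z)\,dr\right)g_{S}.
\]
Thus, Equation (\ref{key}) reads $g_{F}=ds^{2}+\mu^{2}g_{S}$, with $\mu$ given
by (\ref{mu}).

For the converse, $L_{0}$ is the graph $t=h(s)$ over $(J\cap c(I))\times S$,
and we identify it with this product. Equations (\ref{key}) and
(\ref{twisted}) give
\[
g_{L_{0}}=(f\mu)^{2}g_{S}.
\]
So $L_{0}$ is null and $\partial_{s}$ spans the kernel of its metric. As
$dt(\partial_{s})=f$, it follows from (\ref{normal}) that
$\partial_{s}=-f^{2}\xi$, and the slices are tangent to $\mathcal{S}$. By Lemma
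\ref{variation},
\[
B=\frac{\partial_{s}\ln(f\mu)}{f^{2}}\,g
=\frac{1}{f^{2}}\left(f^{\prime}+\frac{\mu_{s}}{\mu}\right)g
\]
on $\mathcal{S}$, where we have used $h^{\prime}=f\circ h$. Hence $L_{0}$ is
totally umbilic, and taking the trace we obtain (\ref{H}).
\end{proof}

\begin{remark}
In \cite{GutOle15}, Formula (\ref{mu}) is written with $t$ in place of both
$h(s)$ and $h(r)$. Since $H$ is defined only on $L$, the time in the integrand
is that of the moving point, as the proof given there confirms. The
decomposition is also the same one, because $K$ projects onto the normalized
gradient used in that proof. The two arguments share a flow and one
integration. The saving is that, on $L$, the orthogonality of the two factors
and the coefficient $1$ of $ds^{2}$ are already contained in (\ref{key}), and
the equation of $L$ is the definition of $s$.
\end{remark}

\begin{remark}
For a null hypersurface, the right hand side of (\ref{key}) is the rigged
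metric, in the sense of \cite{GutOle16}, that $\zeta$ induces on $L$ when the
ambient metric is $f^{-2}g$. So (\ref{key}) says that this rigged metric is
locally the fibre itself. Together with the conformal invariance of
umbilicity, this explains why twisted products appear both in
\cite[Theorem 5.3]{GutOle16} and in Theorem \ref{main}. Neither that theorem
nor conformal invariance has been used above.
\end{remark}

\section{Standard static spaces}\label{static}

Now let $g=g_{F}-\phi^{2}dt^{2}$ on $F\times I$, with
$\phi\in C^{\infty}(F)$ positive. We take $\zeta=\phi^{-2}\partial_{t}$, so
that $dt(\xi)=-1$ and $\mathcal{S}=TL\cap\ker dt$. The following result is
deduced in \cite{GutOle15} from the GRW case, through the behavior of $B$ under
a conformal change. The argument of the previous section gives it directly.

\begin{theorem}[{\cite[Theorem 5.2]{GutOle15}}]
Let $L$ be a totally umbilic null hypersurface of
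$(F\times I,g_{F}-\phi^{2}dt^{2})$ and $(x_{0},t_{0})\in L$. Then some
neighborhood of $x_{0}$ in $(F,\phi^{-2}g_{F})$ is a twisted product
(\ref{twisted}) such that
\[
L_{0}=\{(s,z,t)\in J\times S\times I:\ t=s+t_{0}\}
\]
is an open neighborhood of $(x_{0},t_{0})$ in $L$ and
\[
\mu(s,z)=\frac{\phi(0,z)}{\phi(s,z)}
\exp\left(\int_{0}^{s}\frac{H(r,z,r+t_{0})}{n-2}\,dr\right).
\]

Conversely, for any twisted decomposition (\ref{twisted}) of an open set of
$(F,\phi^{-2}g_{F})$, the set $L_{0}$ is a totally umbilic null hypersurface
with $H=(n-2)\,\partial_{s}\ln(\mu\phi)$.
\end{theorem}

\begin{proof}
With $s=t-t_{0}$, Equation (\ref{key}) is replaced by
\[
\pi^{\ast}(\phi^{-2}g_{F})=ds^{2}+\phi^{-2}g_{L}.
\]
The field $K=-\xi$ satisfies $K(s)=1$, and its flow gives the identifications
with $J\times S$ exactly as in Theorem \ref{main}. If $g_{S}$ is induced by
$\phi^{-2}g_{F}$ on $\{0\}\times S$, Lemma \ref{variation} with $\lambda=1$
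yields $g_{L}=\phi(0,z)^{2}\exp\big(2\int_{0}^{s}\rho\,dr\big)g_{S}$, and the
first claim follows. For the converse, the displayed identity gives
$g_{L_{0}}=(\mu\phi)^{2}g_{S}$. Thus $L_{0}$ is null, $\partial_{s}=-\xi$ and,
by the same lemma, $B=\partial_{s}\ln(\mu\phi)\,g$ on $\mathcal{S}$.
\end{proof}

\end{document}
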